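\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}[2]{\mathsf{KL}(#1\,\|\,#2)}
\newcommand{\CL}{C_{\mathsf{LSI}}}
\newcommand{\CP}{C_{\mathsf{PI}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\var}{var}
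\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}

\title{Dimension-free transport maps and the optimal log-Sobolev exponent\\
for the mean-field Langevin dynamics with convex energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the stationary law of $N$ mean-field Langevin particles in $\R^d$ with linearly convex energy is a Lipschitz image of the standard Gaussian, with a constant that depends on neither $N$ nor $d$. We also determine the logarithm of the worst-case log-Sobolev constant up to universal constants. The upper bounds follow from an entropy inequality for the maps obtained by applying the Brenier map to only some of the particles.
\end{abstract}

\section{Introduction}

This paper asks how large the log-Sobolev constant of the particle approximation to the mean-field Langevin dynamics can be when the energy is convex along linear interpolations. We recall the setting before describing the answer.

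Let $\F:\mathcal P_2(\R^d)\to\R$ have first variation $\delta\F$, and write $\rho_x:=\frac1N\sum_{i=1}^N\delta_{x^i}$ for $x=(x^1,\dots,x^N)\in(\R^d)^N$. The particle system
\[
\D X_t^i=-\nabla\delta\F(\rho_{X_t},X_t^i)\,\D t+\sigma\,\D B_t^i\,,\qquad i\in[N]\,,
\]
is used to minimize $\F(\nu)+\frac{\sigma^2}2\int\log\nu\,\D\nu$, for instance in the training of wide two-layer neural networks. Its stationary law is
\begin{equation}\label{eq:gibbs}
\mu^{1:N}(\D x)\propto\exp\Bigl(-\frac{2N}{\sigma^2}\,\F(\rho_x)\Bigr)\,\D x\,.
\end{equation}
Its rate of convergence in relative entropy is governed by $\CL(\mu^{1:N})$, where $\CL(\mu)$ is the least constant for which
\begin{equation}\tag{LSI}\label{eq:LSI}
\ent_\mu g^2\le2\CL(\mu)\,\E_\mu\norm{\nabla g}^2\qquad\text{for all smooth bounded }g\,.
\end{equation}
If $\mu$ is the image of the standard Gaussian $\gamma$ under an $L$-Lipschitz map, then $\CL(\mu)\le L^2$.

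We take $\F(\nu)=\F_0(\nu)+\int V\,\D\nu$, where $V$ is $\lambda$-strongly convex and $\F_0$ is linearly convex, $\beta$-smooth, and has Wasserstein gradient bounded by $B$ (see \S\ref{sec:main}). Apart from $N$ and $d$, the problem has two dimensionless parameters,
\begin{equation}\label{eq:params}
b^2:=\frac{2B^2}{\lambda\sigma^2}\,,\qquad\kappa:=\frac\beta\lambda\,.
\end{equation}

\paragraph{Prior work.}
Kook et al.~\cite{Kook24} obtained a uniform-in-$N$ Lipschitz map with a doubly exponential constant, using the reverse heat flow of Kim and Milman~\cite{KM12}. Chewi, Nitanda, and Zhang~\cite{CNZ24} improved this to
\begin{equation}\label{eq:CNZ}
L\lesssim\frac\sigma{\sqrt\lambda}\exp\bigl(\mathcal O(\kappa d+b^2+\kappa b^2d+\kappa b^4)\bigr)\,,
\end{equation}
and to the exponent $\kappa+b^2+\kappa b^4$ for two-layer networks. Wang~\cite{Wang24} proved a uniform LSI under more general assumptions, for large $N$, with a constant that grows linearly in $d$. He left open whether the dependence on $d$ can be avoided, and whether the one-particle constant can be recovered as $N\to\infty$~\cite[Remark 1]{Wang24}. Later work treats non-convex energies~\cite{Mon24,BBD25,Mon26} and singular interactions~\cite{GLNW26}. To our knowledge, the bounds of~\cite{CNZ24,Wang24} have remained the best available for the class considered here.

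\paragraph{Our results and approach.}
Under the assumptions of~\cite{CNZ24}, we prove for all $N$ and $d$ that
\[
L\lesssim\frac\sigma{\sqrt\lambda}\exp\bigl(\mathcal O(b^2+\kappa b^2+\kappa b^4)\bigr)\,,\qquad
\CL(\mu^{1:N})\lesssim\frac{\sigma^2}\lambda\exp\bigl(\mathcal O(b^2+\kappa b^2)\bigr)\,.
\]
We show that the second exponent is optimal for all $b$ and $\kappa$. Both exponents drop to $\mathcal O(b^2)$, their value without interaction, once $N$ exceeds a polynomial in $\kappa$ and $b$. If the one-particle conditional laws satisfy an LSI, we also obtain a sharp dimension-free bound which converges to the one-particle constant.

The dimension enters~\eqref{eq:CNZ} through a comparison of $\mu^{1:N}$ with a product measure in relative entropy. We make no such comparison. We work with the conditional laws of $\mu^{1:N}$ itself, and use optimal transport to move the particles one at a time, or half at a time.

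\paragraph{Related techniques.}
Ascolani, Lavenant, and Zanella~\cite{ALZ24} analyzed the Gibbs sampler for log-concave targets by applying a triangular transport map to one block of coordinates at a time. Gozlan, Roberto, Samson, and Tetali~\cite{GRST14} studied convexity of the entropy along interpolations that exchange random coordinates. Proposition~\ref{prop:key} is in the spirit of both works. The way in which it uses linear convexity goes back to~\cite{CRW22,Nit24}. Theorem~\ref{thm:conditional} is a criterion of the type found in~\cite{OR07,Mar13}, with convexity in place of weak coupling. Its analogue for the Poincar\'e inequality is due to Wang~\cite{Wang24}, following~\cite{GLWZ22}.

\paragraph{Notation.}
The letters $c,C$ denote positive universal constants that may change between occurrences. We write $\CP$ for the Poincar\'e constant, so that $\CP\le\CL$, and $m(\nu)$ for the mean of $\nu$. Absolutely continuous measures are identified with their densities. For a configuration $x$, we set $x^S:=(x^i)_{i\in S}$ and $x^{-i}:=(x^j)_{j\ne i}$. The conditional law of $x^i$ given $x^{-i}$ under $\nu$ is denoted $\nu_i$. Finally, $\mu^+(A):=\liminf_{s\searrow0}(\mu(A^s)-\mu(A))/s$, where $A^s$ is the $s$-neighborhood of $A$, and $\I$ is the Gaussian isoperimetric profile. It satisfies $\I(p)=\I(1-p)$, and $\I(p)\asymp p\sqrt{\log(1/p)}$ for $p\le1/2$.

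\section{Main results}\label{sec:main}

Unless stated otherwise, $V:\R^d\to\R$ is $\lambda$-strongly convex, and $\F_0$ has a first variation and satisfies the following conditions with $\beta,B>0$.

\begin{assumption}[Linear convexity]\label{ass:cvx}
For all $\nu,\nu'\in\mathcal P_2(\R^d)$, the map $t\mapsto\F_0((1-t)\,\nu+t\,\nu')$ is convex on $[0,1]$.
\end{assumption}

\begin{assumption}[Smoothness]\label{ass:smooth}
For all $\nu,\nu'\in\mathcal P_2(\R^d)$, the function $\delta\F_0(\nu,\cdot)-\delta\F_0(\nu',\cdot)$ is $\beta\,\W_1(\nu,\nu')$-Lipschitz.
\end{assumption}

\begin{assumption}[Bounded gradient]\label{ass:grad}
For all $\nu\in\mathcal P_2(\R^d)$, the function $\delta\F_0(\nu,\cdot)$ is $B$-Lipschitz.
\end{assumption}

\begin{remark}
By Kantorovich duality, Assumption~\ref{ass:smooth} follows from the condition $\norm{\nabla_1\nabla_2\delta^2\F_0}_\op\le\beta$ used in~\cite{CNZ24,Wang24}. The examples in our lower bounds are smooth and satisfy this pointwise condition.
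\end{remark}

\begin{example}[Two-layer networks]
Let $\F_0(\nu)=\int\ell(\int h(x,z)\,\nu(\D x),z)\,P(\D z)$, where $\ell(\cdot,z)$ is convex, $L_\ell$-Lipschitz, and $\beta_\ell$-smooth, and $h(\cdot,z)$ is $L_h$-Lipschitz. The assumptions hold with $\beta=L_h^2\beta_\ell$ and $B=L_hL_\ell$. In particular, ReLU activations are allowed.
\end{example}

With $b$ and $\kappa$ as in~\eqref{eq:params}, the cost of the interaction is measured by
\[
D_N:=\begin{cases}b^2\min\bigl\{N,\ \kappa,\ \kappa^2(1+b^2)/N\bigr\}\,,&N<N_*\,,\\[2pt]0\,,&N\ge N_*\,,\end{cases}
\qquad N_*:=\kappa\exp(b^2+4b+8)\,.
\]
Note that $D_N\le\kappa b^2$ for every $N$.

\begin{theorem}[Lipschitz transport]\label{thm:map}
For all $N,d\ge1$, there is an $L$-Lipschitz map pushing $\gamma$ forward to $\mu^{1:N}$, with
\[
L\le\frac{C\sigma}{\sqrt\lambda}\exp\Bigl(Cb^2+C\min\{Nb^2,\ (1+b^2)\,D_N\}\Bigr)\,.
\]
In particular, the exponent is always $\mathcal O(b^2+\kappa b^2+\kappa b^4)$, and it is $\mathcal O(b^2)$ when $N\ge\kappa^2(1+b^2)^2$.
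\end{theorem}

For the LSI and for Gaussian isoperimetry, the factor $1+b^2$ in front of $D_N$ can be removed.

\begin{theorem}[Log-Sobolev and isoperimetric inequalities]\label{thm:lsi}
For all $N,d\ge1$ and all closed sets $A$,
\[
\CL(\mu^{1:N})\le\frac{C\sigma^2}\lambda\,e^{C(b^2+D_N)}\,,\qquad
(\mu^{1:N})^+(A)\ge\frac{c\sqrt\lambda}\sigma\,e^{-C(b^2+D_N)}\,\I\bigl(\mu^{1:N}(A)\bigr)\,.
\]
\end{theorem}

Let $C^\star_N$ be the supremum of $\CL(\mu^{1:N})$ over all $d$, $V$, and $\F_0$ that satisfy the assumptions with given $\lambda,\sigma,\beta,B$.

\begin{theorem}[Lower bounds]\label{thm:lower}
We have $C_N^\star\ge\frac{c\sigma^2}\lambda\,e^{c(b^2+D_N)}$ in each of the following cases:
\[
\text{(i) }N\le c\kappa\,;\qquad\text{(ii) }b\ge C\text{ and }N\le\kappa e^{b^2/64}\,;\qquad\text{(iii) }N\ge N_*\,.
\]
Moreover, for all values of the parameters,
\[
\frac{c\sigma^2}\lambda\,e^{c(1+\kappa)b^2}\le\sup_{N\ge1}C_N^\star\le\frac{C\sigma^2}\lambda\,e^{C(1+\kappa)b^2}\,.
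\]
\end{theorem}

Thus, for large $b$ and $\kappa$, the worst case is not monotone in $N$. The interaction contributes $Nb^2$ to the exponent until $N\asymp\kappa$, contributes $\kappa b^2$ until $N\asymp\kappa b^2$, and contributes less after that.

The last result requires neither convexity of $V$ nor Assumption~\ref{ass:grad}.

\begin{theorem}[From conditional laws to the joint law]\label{thm:conditional}
Let $V$ be continuous and let Assumptions~\ref{ass:cvx} and~\ref{ass:smooth} hold. Suppose that~\eqref{eq:gibbs} defines a measure $\mu=\mu^{1:N}$ with finite second moment, all of whose conditional laws satisfy $\CL(\mu_i)\le\bar C$. If $\theta:=2\beta\bar C/(\sigma^2N)<1$, then every $\nu$ with finite second moment and $\KL\nu\mu<\infty$ satisfies
\[
\KL\nu\mu\le\frac1{1-\theta}\sum_{i=1}^N\E_\nu\KL{\nu_i}{\mu_i}\,.
\]
Consequently,
\[
\frac1{\CL(\mu^{1:N})}\ge\frac1{\bar C}-\frac{2\beta}{\sigma^2N}\,.
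\]
\end{theorem}

The last bound is an equality for $V=\frac\lambda2\norm\cdot^2$, $\F_0(\nu)=\frac\beta2\norm{m(\nu)}^2$, and $N\ge2$. Indeed, in this case $1/\bar C=2(\lambda+\beta/N)/\sigma^2$ and $1/\CL(\mu^{1:N})=2\lambda/\sigma^2$.

\paragraph{Comparison with~\cite{CNZ24,Wang24}.}
Theorem~\ref{thm:map} removes $d$ from~\eqref{eq:CNZ} without any structural assumption on $\F_0$. It also improves the bound of~\cite{CNZ24} for two-layer networks, since no term $\kappa$ remains in the exponent.

Take $\sigma^2=2$. The bound in~\cite[Theorem 1]{Wang24} exceeds the one-particle constant $\bar C$ by a factor of at least $1+10d\beta\bar C$, however large $N$ is. In Theorem~\ref{thm:conditional} the factor is $(1-\beta\bar C/N)^{-1}$. The hypotheses are not identical: Wang assumes an LSI for the measures proportional to $\exp(-\delta\F(\nu,\cdot))$ and a Poincar\'e inequality for the conditional laws, whereas we assume an LSI for the conditional laws. For strongly convex $V$ and under Assumption~\ref{ass:grad}, Lemma~\ref{lem:BP} gives all of these with the same constant. Thus both of his questions have a positive answer under our hypothesis. We do not address the conjecture of~\cite{DGPS23} on convergence to the \emph{optimal} mean-field constant; see~\cite{Mon26}.

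\paragraph{What remains open.}
Since $\CL\le L^2$, Theorem~\ref{thm:lower} shows that the uniform-in-$N$ exponent in Theorem~\ref{thm:map} is optimal for bounded $b$. For large $b$, we do not know whether the term $\kappa b^4$ is needed for Lipschitz maps. Also, our lower bounds use large $d$, so better bounds may hold in a fixed dimension.

\section{Technical overview}

\subsection{Proof outline}

Let $T$ be the Brenier map between two laws on configurations. For a set $S$ of particles, consider the map that applies $T$ to the particles in $S$ and leaves the others in place. Its Jacobian determinant is a principal minor of the positive definite matrix $\nabla T$, so Fischer's inequality controls the change in entropy. Linear convexity controls the change in energy, up to an error of order $\kappa/N$ times the transport cost. This gives Proposition~\ref{prop:key}, from which Theorem~\ref{thm:conditional} follows quickly.

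Under Assumption~\ref{ass:grad}, the transport cost for one particle is bounded by its relative entropy plus $\mathcal O(b^2)$, in any dimension. The total error is then $\mathcal O(\kappa b^2)$, up to a small multiple of the entropy. We deduce covariance bounds for all Gaussian tilts of $\mu^{1:N}$. As in~\cite{Kook24,CNZ24}, these give a Lipschitz map through the reverse heat flow (\S\ref{sec:heat}).

The covariance of one particle can be of order $b^2$, and this is the source of the term $\kappa b^4$. To avoid it, in \S\ref{sec:sharp} we take $S$ to be a random half of the particles and bound the conductance of the chain that resamples such a half. A bisection argument, as used for spin systems~\cite{Mart99}, gives a Poincar\'e inequality with a loss polynomial in $N$. The loss is harmless because only $N<N_*$ needs to be treated.

The lower bounds in \S\ref{sec:lower} use the fact that particles in high dimension carry nearly orthogonal labels. Using these labels, a convex spectral function can imitate a ferromagnetic interaction.

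\subsection{Auxiliary results}

\begin{lemma}[{\cite[proof of Theorem 1.3, and Theorem 1.4]{BP24}}]\label{lem:BP}
Let $\pi\propto e^{-V-H}$ on $\R^n$, where $V$ is $\alpha$-strongly convex and $H$ is $b$-Lipschitz. Then
\[
\norm{\cov_\pi}_\op\le v_\alpha:=\bigl(\alpha^{-1/2}+b/\alpha\bigr)^2\,,
\]
and $\pi$ is the image of $\gamma$ under a map with Lipschitz constant $\alpha^{-1/2}\exp(b^2/(2\alpha)+2b/\sqrt\alpha)$. In particular, $\CL(\pi)\le\alpha^{-1}\exp(b^2/\alpha+4b/\sqrt\alpha)$.
\end{lemma}

The covariance bound applies to every exponential tilt of $\pi$. Hence $\log\E_\pi e^{\langle y,X-m(\pi)\rangle}\le v_\alpha\norm y^2/2$, and the Donsker--Varadhan formula gives
\begin{equation}\label{eq:mean}
\norm{m(q)-m(\pi)}^2\le2v_\alpha\,\KL q\pi\qquad\text{for all }q\,.
\end{equation}

\begin{lemma}[Reverse heat flow]\label{lem:heat}
Let $\mu$ be a probability density with finite second moment, and let $\chi$ be measurable and locally bounded on $(1,\infty)$. Suppose that for all $\alpha>1$ and all $y$, the probability measure proportional to $\exp(\langle y,x\rangle-\frac{\alpha-1}2\norm x^2)\,\mu(\D x)$ has covariance at most $\chi(\alpha)\,I$. If $\chi(\alpha)-1/\alpha$ is integrable, then $\mu$ is an $L$-Lipschitz image of $\gamma$ with
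\[
\log L\le\frac12\int_1^\infty\Bigl(\chi(\alpha)-\frac1\alpha\Bigr)\,\D\alpha\,.
\]
\end{lemma}
\begin{proof}
Let $(Q_t)_{t\ge0}$ be the Ornstein--Uhlenbeck semigroup. By~\cite[Lemma 3.1]{BP24}, bounds $\theta_t^-I\preceq\nabla^2\log Q_t(\mu/\gamma)\preceq\theta_t^+I$ that are locally bounded in $t>0$ give a map with $\log L\le\int_0^\infty\theta_t^+\,\D t$. Put $\alpha=(1-e^{-2t})^{-1}$. Differentiating Mehler's formula shows that this Hessian equals $\alpha(\alpha-1)(\cov-I/\alpha)$, where $\cov$ is the covariance of one of the measures in the statement. Since $\D\alpha=-2\alpha(\alpha-1)\,\D t$, the claim follows.
\end{proof}

We also use the following standard facts.
\begin{itemize}
\item \emph{Fischer's inequality.} The determinant of a positive definite block matrix is at most the product of the determinants of its diagonal blocks.
\item \emph{Talagrand's inequality}~\cite{OV00,BGL14}. We have $\W_2^2(q,\pi)\le2\CL(\pi)\,\KL q\pi$.
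\item \emph{Rothaus's lemma}~\cite[Lemma 5.1.4]{BGL14}. We have $\ent g^2\le\ent(g-\E g)^2+2\var g$.
\item \emph{Cheeger's inequality}~\cite{LS88}. Let $\mathcal E$ be the Dirichlet form of a $\mu$-reversible Markov kernel. If $\mathcal E(\mathbf 1_A)\ge\phi\,\mu(A)$ whenever $\mu(A)\le1/2$, then $\var_\mu f\le8\phi^{-2}\mathcal E(f)$ for all $f\in L^2(\mu)$.
\item \emph{Contraction along the heat flow}~\cite{CCSW22}. With $\gamma_t:=\mathcal N(0,tI)$,
\begin{equation}\label{eq:sdpi}
\KL{\nu*\gamma_t}{\mu*\gamma_t}\le\frac{\KL\nu\mu}{1+t/\CL(\mu)}\,.
\end{equation}
\end{itemize}

\section{An entropy inequality for partial transport maps}

\subsection{The general inequality}

We first isolate the property of the energy that we use.

\begin{definition}
A Borel function $U:(\R^d)^k\to\R$ is \emph{$\eps$-flat} if for all $x,y$ there is a convex $C^1$ function $G$ on $[0,1]^k$ such that $G(\mathbf 1_S)=U(y^S,x^{S^c})$ for all $S\subseteq[k]$, and
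\begin{equation}\label{eq:flat}
G(s')\le G(s)+\langle\nabla G(s),s'-s\rangle+\frac\eps2\Bigl(\sum_{i=1}^k|s_i'-s_i|\,\norm{x^i-y^i}\Bigr)^2\qquad\text{for all }s,s'\,.
\end{equation}
\end{definition}

Flatness is preserved when we freeze some of the particles. It is also preserved when we add a function $\sum_iV_i(x^i)$, since this adds an affine function to $G$.

\begin{lemma}\label{lem:flat}
Under Assumptions~\ref{ass:cvx} and~\ref{ass:smooth}, the function $x\mapsto N\F_0(\rho_x)$ is $(\beta/N)$-flat. Under Assumption~\ref{ass:grad}, it is $B$-Lipschitz in each particle.
\end{lemma}
\begin{proof}
Let $\nu_s:=\frac1N\sum_i[(1-s_i)\,\delta_{x^i}+s_i\,\delta_{y^i}]$ and $G(s):=N\F_0(\nu_s)$, and write $\Delta_i:=\norm{x^i-y^i}$. Then $G$ is convex and $\partial_iG(s)=\delta\F_0(\nu_s,y^i)-\delta\F_0(\nu_s,x^i)$. Assumption~\ref{ass:smooth} gives
\[
|\partial_iG(s')-\partial_iG(s)|\le\beta\Delta_i\,\W_1(\nu_s,\nu_{s'})\le\frac\beta N\,\Delta_i\sum_j|s_j'-s_j|\,\Delta_j\,.
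\]
Integrating along a segment proves~\eqref{eq:flat}. Assumption~\ref{ass:grad} gives $|\partial_iG|\le B\Delta_i$.
\end{proof}

We define a \emph{random half} $S$ of $[k]$ as follows. Split $[k]$ into pairs, with one singleton if $k$ is odd. Independently, choose one element of each pair uniformly, and include the singleton with probability $1/2$. Then $S$ and $S^c$ have the same law, and both have at most $\lceil k/2\rceil$ elements.

\begin{lemma}\label{lem:energy}
If $U$ is $\eps$-flat and $S$ is a random half, then for all $x,y$,
\begin{align}
\sum_i[U(y^i,x^{-i})-U(x)]&\le U(y)-U(x)+\frac\eps2\norm{x-y}^2\,,\label{eq:E1}\\
\E_S\,U(y^S,x^{S^c})&\le\frac{U(x)+U(y)}2+\frac\eps4\norm{x-y}^2\,.\label{eq:E2}
\end{align}
\end{lemma}
\begin{proof}
By~\eqref{eq:flat}, $G(e_i)-G(0)\le\partial_iG(0)+\frac\eps2\norm{x^i-y^i}^2$. By convexity, $\sum_i\partial_iG(0)\le G(\mathbf 1)-G(0)$. Together these prove~\eqref{eq:E1}.

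The vector $\mathbf 1_S-\frac12\mathbf 1$ is a sum of independent centered vectors, one for each block $p$ of the pairing, with entries $\pm\frac12$ on $p$ and zero elsewhere. Add them to $\frac12\mathbf 1$ one at a time. By~\eqref{eq:flat}, the step for $p$ increases $\E G$ by at most $\frac\eps8(\sum_{i\in p}\norm{x^i-y^i})^2\le\frac\eps4\sum_{i\in p}\norm{x^i-y^i}^2$. Since $G(\frac12\mathbf 1)\le\frac12(G(0)+G(\mathbf 1))$, we obtain~\eqref{eq:E2}.
\end{proof}

\begin{proposition}[Partial transport]\label{prop:key}
Let $\mu=e^{-U}$ be a probability density on $(\R^d)^k$, with $U$ $\eps$-flat. Let $\nu,\nu'$ have finite second moments and finite relative entropy with respect to $\mu$, and let $T$ be the Brenier map from $\nu$ to $\nu'$. Define
\[
T_S(x):=(T(x)^S,x^{S^c})\,,\qquad\nu^S:=(T_S)_\#\nu\,,\qquad q_i:=\bigl(T(\cdot,x^{-i})^i\bigr)_\#\nu_i\,.
\]
Then $\W_2^2(\nu,\nu')=\sum_i\E_\nu\W_2^2(\nu_i,q_i)$, and
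\begin{equation}\label{eq:K1}
\sum_i\E_\nu\bigl[\KL{q_i}{\mu_i}-\KL{\nu_i}{\mu_i}\bigr]\le\KL{\nu'}\mu-\KL\nu\mu+\frac\eps2\W_2^2(\nu,\nu')\,.
\end{equation}
Moreover, for a random half $S$,
\begin{equation}\label{eq:K2}
\E_S\,\KL{\nu^S}\mu\le\frac{\KL\nu\mu+\KL{\nu'}\mu}2+\frac\eps4\W_2^2(\nu,\nu')\,.
\end{equation}
\end{proposition}
\begin{proof}
Write $T=\nabla\varphi$ with $\varphi$ convex. For almost every $x^{-i}$, the map $T(\cdot,x^{-i})^i$ is the gradient of the convex function $\varphi(\cdot,x^{-i})$, so it is optimal from $\nu_i$ to $q_i$. This gives the identity for $\W_2^2$.

By McCann's change of variables theorem~\cite{McC97}, there is a Borel set $\Omega$ of full $\nu$-measure on which $\varphi$ has an Alexandrov Hessian $\mathsf H$ and $0<\nu(x)=\nu'(T(x))\det\mathsf H(x)$. In particular, $\mathsf H\succ0$ on $\Omega$.

Each $T_S$ is injective on $\Omega$. Indeed, $T_S(x)=T_S(x')$ implies $\langle T(x)-T(x'),x-x'\rangle=0$. Then $\varphi$ is affine on $[x,x']$, and $\mathsf H(x)\succ0$ forces $x=x'$. On $\Omega$, the map $T_S$ has a block triangular approximate differential, with determinant $\det\mathsf H_{SS}>0$. By the area formula for injective approximately differentiable maps~\cite[Lemma 5.5.3]{AGS08}, $\nu^S$ has a density, and $\nu^S(T_S(x))\det\mathsf H_{SS}(x)=\nu(x)$ for $\nu$-almost every $x$. Therefore
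\[
h_S:=\log\frac{\D\nu^S}{\D\mu}\circ T_S=\log\nu-\log\det\mathsf H_{SS}+U\circ T_S\,.
\]
The negative part of $h_S$ is $\nu$-integrable, and $\E_\nu h_S=\KL{\nu^S}\mu$.

Fischer's inequality gives $\sum_i\log\det\mathsf H_{ii}\ge\log\det\mathsf H$. Since $S$ and $S^c$ have the same law, it also gives $\E_S\log\det\mathsf H_{SS}\ge\frac12\log\det\mathsf H$. Combining these with Lemma~\ref{lem:energy} for $y=T(x)$, we have $\nu$-almost everywhere
\begin{align*}
\sum_i(h_{\{i\}}-h_\varnothing)&\le h_{[k]}-h_\varnothing+\frac\eps2\norm{T(x)-x}^2\,,\\
\E_S\,h_S&\le\frac{h_\varnothing+h_{[k]}}2+\frac\eps4\norm{T(x)-x}^2\,.
\end{align*}
The right-hand sides are $\nu$-integrable, so every $h_S$ that appears is integrable. Integrating the second line gives~\eqref{eq:K2}. The measures $\nu^{\{i\}}$ and $\nu$ have the same marginal in $x^{-i}$, so the chain rule gives $\E_\nu[h_{\{i\}}-h_\varnothing]=\E_\nu[\KL{q_i}{\mu_i}-\KL{\nu_i}{\mu_i}]$. Integrating the first line therefore gives~\eqref{eq:K1}.
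\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conditional}]
By Lemma~\ref{lem:flat}, $-\log\mu$ is $\eps$-flat with $\eps=2\beta/(\sigma^2N)$, and $\theta=\eps\bar C$. Apply~\eqref{eq:K1} with $\nu'=\mu$. Writing $u_i:=\KL{\nu_i}{\mu_i}^{1/2}$ and $w_i:=\KL{q_i}{\mu_i}^{1/2}$, we get
\[
\KL\nu\mu\le\sum_i\E_\nu\Bigl[u_i^2-w_i^2+\frac\eps2\W_2^2(\nu_i,q_i)\Bigr]\,.
\]
The triangle inequality through $\mu_i$ and Talagrand's inequality give
\[
\frac\eps2\W_2^2(\nu_i,q_i)\le\theta\,(u_i+w_i)^2\le\frac\theta{1-\theta}\,u_i^2+w_i^2\,.
\]
This proves the first claim. For the second, take $\nu\propto g^2\mu$ and apply~\eqref{eq:LSI} to each $\mu_i$.
\end{proof}

\subsection{Transport inequalities with a dimension-free defect}

From now on we divide $\F$ by $\sigma^2/2$ and measure lengths in units of $\sigma/\sqrt{2\lambda}$. This reduces the problem to
\[
\sigma^2=2\,,\qquad\lambda=1\,,\qquad B=b\,,\qquad\beta=\kappa\,.
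\]
An \emph{$(\alpha,b,\eps)$-system} with $k$ particles is a probability measure proportional to $\exp(-\sum_{i=1}^kV_i(x^i)-\Phi(x))$, where each $V_i$ is $\alpha$-strongly convex, and $\Phi$ is $\eps$-flat and $b$-Lipschitz in each particle. Conditioning on some of the particles gives another $(\alpha,b,\eps)$-system. By Lemma~\ref{lem:flat}, $\mu^{1:N}$ is a $(1,b,\kappa/N)$-system. Systems have sub-Gaussian tails, so a measure of finite relative entropy with respect to one has finite second moment.

\begin{lemma}[One particle]\label{lem:one}
Let $\pi$ be as in Lemma~\ref{lem:BP} with $\alpha\ge1$, and let $0<\eps\le e^{-8}$. For all $q$,
\[
\eps\,\W_2^2(q,\pi)\le\frac18\KL q\pi+\frac\eta{\alpha^2}\,,\qquad
\eta:=\begin{cases}0\,,&\eps e^{b^2+4b}\le1/16\,,\\C\min\{\eps b^2,\eps^2b^4\}\,,&\text{otherwise}\,.\end{cases}
\]
\end{lemma}
\begin{proof}
Rescaling to $\alpha=1$ replaces $(\eps,b)$ by $(\eps/\alpha,b/\sqrt\alpha)$, and the new value of $\eta$ is at most $\eta/\alpha^2$. So assume $\alpha=1$ and $\KL q\pi<\infty$. If $\eps e^{b^2+4b}\le1/16$, the claim follows from Lemma~\ref{lem:BP} and Talagrand's inequality. Otherwise $b>1$ and $\log(1/\eps)\le8b^2$.

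Let $(q_t)_{t\in[0,1]}$ be the Wasserstein geodesic from $\pi$ to $q$, and let $W:=\W_2(q,\pi)$. Relative entropy with respect to $e^{-V}$ is $1$-strongly displacement convex~\cite{AGS08}. Also, $H((1-t)x+ty)\le(1-t)H(x)+tH(y)+2t(1-t)\,b\,\norm{x-y}$. Hence
\[
0\le\KL{q_t}\pi\le t\,\KL q\pi-t(1-t)\bigl(\tfrac12W^2-2bW\bigr)\,.
\]
Divide by $t$, let $t\searrow0$, and use $2bW\le W^2/4+4b^2$. This gives
\begin{equation}\label{eq:defT2}
\W_2^2(q,\pi)\le4\,\KL q\pi+16b^2\,,
\end{equation}
which proves the claim with the defect $16\eps b^2$.

For the other bound, let $f:=\D q/\D\pi$, let $\tau>0$ be the total variation distance between $q$ and $\pi$, and set $q_\pm:=\tau^{-1}(f-1)_\pm\,\pi$. Leaving the common mass in place and applying~\eqref{eq:defT2} to $q_\pm$, we obtain
\begin{align*}
W^2\le\tau\,\W_2^2(q_+,q_-)&\le8\tau\,\bigl[\KL{q_+}\pi+\KL{q_-}\pi\bigr]+64\tau b^2\\
&=8\int|f-1|\log|f-1|\,\D\pi+16\tau\log\frac1\tau+64\tau b^2\,.
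\end{align*}
We have $|f-1|\log|f-1|\le4(f\log f-f+1)$: the left side is nonpositive for $f\le2$, and for $f\ge2$ the quantity $f\log f$ lies between the two sides. Also, $\tau\log(1/\tau)\le\tau\log(1/\eps)+\eps\le8b^2\tau+\eps$. Therefore
\[
\eps W^2\le32\eps\,\KL q\pi+192\,\eps b^2\tau+16\eps^2\,.
\]
Finally, $32\eps\le1/16$, and Pinsker's inequality gives $192\,\eps b^2\tau\le\frac1{16}\KL q\pi+C\eps^2b^4$.
\end{proof}

If $\eps=\kappa/N\le e^{-8}$, then $\eta>0$ implies $N<N_*$. Comparing the definitions, we find
\begin{equation}\label{eq:etaD}
N\eta\le CD_N\,.
\end{equation}

\begin{proposition}\label{prop:transport}
Let $\mu$ be an $(\alpha,b,\eps)$-system with $k$ particles, where $\alpha\ge1$ and $0<\eps\le e^{-8}$. If $\KL\nu\mu<\infty$, then
\begin{align}
\eps\,\W_2^2(\nu,\mu)&\le\tfrac17\KL\nu\mu+2k\eta/\alpha^2\,,\label{eq:Ta}\\
\norm{m(\nu)-m(\mu)}^2&\le4v_\alpha\bigl(\KL\nu\mu+k\eta/\alpha^2\bigr)\,.\label{eq:Tb}
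\end{align}
If in addition $\alpha\ge1+b^2$, then
\begin{equation}\label{eq:Tc}
\norm{m(\nu)-m(\mu)}^2\le2v_\alpha\,(1+1/\alpha)\,\KL\nu\mu\,.
\end{equation}
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:key} to the Brenier map from $\mu$ to $\nu$. Put $\Sigma:=\sum_i\E_\mu\KL{q_i}{\mu_i}$ and $W^2:=\W_2^2(\mu,\nu)=\sum_i\E_\mu\W_2^2(\mu_i,q_i)$. By~\eqref{eq:K1} and Lemma~\ref{lem:one},
\[
\Sigma\le\KL\nu\mu+\frac\eps2W^2\,,\qquad\eps W^2\le\frac\Sigma8+\frac{k\eta}{\alpha^2}\,.
\]
These imply~\eqref{eq:Ta}, as well as $\Sigma\le2\,\KL\nu\mu+k\eta/\alpha^2$. The $i$-th block of $m(\nu)-m(\mu)$ equals $\E_\mu[m(q_i)-m(\mu_i)]$. By Jensen's inequality and~\eqref{eq:mean}, $\norm{m(\nu)-m(\mu)}^2\le2v_\alpha\Sigma$. This proves~\eqref{eq:Tb}.

If $\alpha\ge1+b^2$, then $\CL(\mu_i)\le e^5/\alpha$ by Lemma~\ref{lem:BP}. Talagrand's inequality gives $\frac\eps2W^2\le e^{-3}\Sigma/\alpha$. Hence $\Sigma\le(1+1/\alpha)\,\KL\nu\mu$, which proves~\eqref{eq:Tc}.
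\end{proof}

\section{Reverse heat flow estimates}\label{sec:heat}

\begin{lemma}[Covariance bounds]\label{lem:cov}
In the setting of Proposition~\ref{prop:transport}, $\norm{\cov_\mu}_\op\le4v_\alpha\,(2+k\eta/\alpha^2)$. If $\alpha\ge1+b^2$, then $\norm{\cov_\mu}_\op\le v_\alpha\,(1+1/\alpha)$.
\end{lemma}
\begin{proof}
Suppose that $\norm{m(\nu)-m(\mu)}^2\le2v\,(\KL\nu\mu+D)$ for all $\nu$. Let $Z:=\langle e,X-m(\mu)\rangle$, where $X\sim\mu$ and $e$ is a unit vector. The Donsker--Varadhan formula gives $\log\E e^{sZ}\le vs^2/2+D$ for all $s\in\R$. If $D=0$, letting $s\to0$ gives $\E Z^2\le v$. In general, $\mathbb P(Z^2>r)\le\min\{1,2e^{D-r/(2v)}\}$, and integrating in $r$ gives $\E Z^2\le2v\,(D+2)$. Apply these bounds to~\eqref{eq:Tc} and~\eqref{eq:Tb}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
The interaction energy is $b\sqrt N$-Lipschitz on $(\R^d)^N$. Lemma~\ref{lem:BP} therefore gives a map with $\log L\le Nb^2+2$. It remains to find a map with $\log L\le C(1+b^2)(1+D_N)$. Let $\eps:=\kappa/N$. If $\eps>e^{-8}$, then $N<N_*$ and $Nb^2\le CD_N$, so we are done.

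Suppose that $\eps\le e^{-8}$. The tilts of $\mu^{1:N}$ in Lemma~\ref{lem:heat} are $(\alpha,b,\eps)$-systems. We may thus take for $\chi(\alpha)$ the first bound of Lemma~\ref{lem:cov} when $\alpha<1+b^2$, and the second bound otherwise. By~\eqref{eq:etaD},
\[
\int_1^{1+b^2}\chi(\alpha)\,\D\alpha\le C\int_1^{1+b^2}\Bigl(\frac1\alpha+\frac{b^2}{\alpha^2}\Bigr)\Bigl(1+\frac{D_N}{\alpha^2}\Bigr)\,\D\alpha\le Cb^2+C(1+b^2)\,D_N\,.
\]
For $\alpha\ge1+b^2$ we have $v_\alpha\le4/\alpha$, so
\[
\int_{1+b^2}^\infty\Bigl(\chi(\alpha)-\frac1\alpha\Bigr)\,\D\alpha\le\int_{1+b^2}^\infty\Bigl(\frac{2b}{\alpha^{3/2}}+\frac{b^2+4}{\alpha^2}\Bigr)\,\D\alpha\le9\,.
\]
Lemma~\ref{lem:heat} completes the proof.
\end{proof}

\section{The optimal exponent}\label{sec:sharp}

\begin{lemma}[Resampling half of the particles]\label{lem:half}
Let $\mu$ be a $(1,b,\eps)$-system with $k\ge2$ particles and $0<\eps\le e^{-8}$, and let $S$ be a random half. For all $f\in L^2(\mu)$,
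\[
\var_\mu f\le2^{13}e^{6k\eta}\,\mathcal E(f)\,,\qquad\mathcal E(f):=\E_S\,\E_\mu\var_\mu(f\mid X^S)\,.
\]
\end{lemma}
\begin{proof}
The form $\mathcal E$ is the Dirichlet form of the reversible kernel $f\mapsto\E_S\,\E_\mu[f\mid X^S]$. Let $A$ have measure $a\in(0,1/2]$, and write $\mathcal E(\mathbf 1_A)=\phi a$. By Cheeger's inequality, it suffices to prove that $\phi\ge2^{-5}e^{-3k\eta}$. We may assume $\phi\le1/16$.

Let $p_S:=\mu(A\mid X^S)$ and $A_S:=\{p_S\ge1/2\}$. Membership in $A_S$ depends only on the particles in $S$. We have
\[
e_S:=\mu(A\triangle A_S)=\E_\mu\min\{p_S,1-p_S\}\le2\,\E_\mu[p_S(1-p_S)]\,,
\]
so that $\E_S\,e_S=\E_S\,e_{S^c}\le2\phi a$. The set $E_S:=A_{S^c}\setminus A_S$ has measure at most $e_S+e_{S^c}$. Hence
\[
\E_S\,\mu(E_S)\le4\phi a\,.
\]

Now apply Proposition~\ref{prop:key} with $\nu=\mu(\cdot\mid A)$ and $\nu'=\mu(\cdot\mid A^c)$, and let $X\sim\nu$. The point $T_S(X)$ lies in $E_S$ exactly when $X\in A_{S^c}$ and $T(X)\notin A_S$. These two events fail with probability at most $e_{S^c}/a$ and $e_S/(1-a)\le e_S/a$, respectively. Hence
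\[
\E_S\,\nu^S(E_S)\ge1-4\phi\ge\frac34\,.
\]
Compare the joint law of $(S,T_S(X))$ with the product of the law of $S$ and $\mu$. Data processing for the event $\{(S,x):x\in E_S\}$ gives
\[
\E_S\,\KL{\nu^S}\mu\ge\frac34\log\frac1{4\phi a}-\log2\,.
\]
On the other hand, $\KL\nu\mu+\KL{\nu'}\mu\le\log(2/a)$ and $\W_2^2(\nu,\nu')\le2\W_2^2(\nu,\mu)+2\W_2^2(\nu',\mu)$. So~\eqref{eq:K2} and~\eqref{eq:Ta} give
\[
\E_S\,\KL{\nu^S}\mu\le\Bigl(\frac12+\frac1{14}\Bigr)\log\frac2a+2k\eta\le\frac34\log\frac2a+2k\eta\,.
\]
Comparing the last two displays, $\frac34\log\frac1{8\phi}\le\log2+2k\eta$. This implies $\phi\ge2^{-5}e^{-3k\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lsi}]
Write $\mu=\mu^{1:N}$ and $\eps=\kappa/N$. If $b\le1$, or $N\ge N_*$, or $\eps>e^{-8}$, then the exponent in Theorem~\ref{thm:map} is at most $C(b^2+D_N)$, and both inequalities transfer from $\gamma$. We therefore assume that $b>1$, $N<N_*$, and $\eps\le e^{-8}$. Then $\eps>e^{-13b^2}$ and $D_N\ge N\eps^2$, so
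\begin{equation}\label{eq:logN}
\log N\le26b^2+D_N\,.
\end{equation}

\emph{Step 1: Poincar\'e inequality.}
Let $\Gamma_j$ be the supremum of $\CP$ over all $(1,b,\eps)$-systems with at most $2^j$ particles. Lemma~\ref{lem:BP} gives $\Gamma_0\le e^{5b^2}$. In a system with $2\le k\le2^j$ particles, conditioning on a random half leaves a system with at most $2^{j-1}$ particles. Lemma~\ref{lem:half} therefore gives $\Gamma_j\le2^{13}e^{6\cdot2^j\eta}\,\Gamma_{j-1}$. Taking $j=\lceil\log_2N\rceil$, and using~\eqref{eq:etaD} and~\eqref{eq:logN},
\[
\CP(\mu)\le(2N)^{13}e^{24N\eta+5b^2}\le Ce^{C(b^2+D_N)}\,.
\]

\emph{Step 2: log-Sobolev inequality.}
Apply~\eqref{eq:K1} with $\nu'=\mu$, drop the nonnegative terms $\KL{q_i}{\mu_i}$, and bound the transport cost by~\eqref{eq:Ta}. The result is
\[
\KL\nu\mu\le2\sum_i\E_\nu\KL{\nu_i}{\mu_i}+2N\eta\,.
\]
Since $\CL(\mu_i)\le e^{5b^2}$, it follows that $\ent_\mu g^2\le4e^{5b^2}\,\E_\mu\norm{\nabla g}^2+2N\eta\,\E_\mu g^2$. Apply this to $g-\E_\mu g$ and use Rothaus's lemma. We obtain
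\[
\CL(\mu)\le2e^{5b^2}+(N\eta+1)\,\CP(\mu)\le Ce^{C(b^2+D_N)}\,.
\]

\emph{Step 3: isoperimetry.}
We adapt the smoothing argument of Ledoux~\cite{Led94}, with Gaussian conditioning in place of the semigroup. Let $r:=Nb^2$ and $X\sim\mu$, and let $Y$ be $X$ plus independent noise with law $\gamma_{1/r}$. The law $\mu_Y$ of $X$ given $Y$ is a $\sqrt r$-log-Lipschitz perturbation of a $(1+r)$-strongly log-concave measure. By Lemma~\ref{lem:BP}, it is an $e^3$-Lipschitz image of $\gamma$. With $p:=\mu_Y(A)$, Fatou's lemma gives
\[
\mu^+(A)\ge\E\,\mu_Y^+(A)\ge e^{-3}\,\E\,\I(p)\,.
\]
In bounding $\E\,\I(p)$ we may replace $A$ by its complement, so assume that $a:=\mu(A)\in(0,1/2]$. Put $R:=1+r\CL(\mu)$. For $\nu=\mu(\cdot\mid A)$, the density of $\nu*\gamma_{1/r}$ with respect to $\mu*\gamma_{1/r}$ is $p/a$. Thus~\eqref{eq:sdpi} reads
\[
\E\Bigl[p\log\frac1p\Bigr]\ge\frac aR\log\frac1a\,.
\]
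For $M\ge1$ and $p\in[0,1]$, we have $p\log(1/p)\le C\sqrt M\,\I(p)+e^{-M/2}$. To see this, consider separately $p\le e^{-M}$, $e^{-M}<p\le1/2$, and $p>1/2$. Choose $M:=2\log(4R/a)$. Then $e^{-M/2}\le\frac a{2R}\log\frac1a$ and $M\le CR\log\frac1a$, so
\[
\E\,\I(p)\ge cR^{-3/2}\,a\sqrt{\log(1/a)}\ge cR^{-3/2}\,\I(a)\,.
\]
By Step 2 and~\eqref{eq:logN}, $R\le Ce^{C(b^2+D_N)}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We first define a ferromagnetic model on $\R^N$. Fix a smooth even convex function $\psi$ with $\psi(t)=|t|$ for $|t|\ge1/4$. Fix also a smooth odd nondecreasing function $\vartheta$ with $\vartheta(t)=1/2$ for $t\ge1/2$. Given $J,r>0$ and an integer $K\ge0$, set
\[
t_k(z):=\vartheta(z/r-k)\,,\qquad\Lambda(z,s):=J\sum_{|k|\le K}\bigl[\psi(t_k(z)-s)-\psi(t_k(z))\bigr]\,.
\]
At each $z\in\R$, all but at most one of the $t_k$ take a value $\pm1/2$ and have zero derivative. For a smooth even Lipschitz function $w$, let $\pi(\D z)\propto e^{-z^2/2-w(z)}\,\D z$, and define
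\[
\Psi(z^{1:N}):=\min_{|s|\le1/4}\sum_{i=1}^N\Lambda(z^i,s)\,,\qquad\mu_0\propto e^{-\Psi}\,\pi^{\otimes N}\,.
\]
The next lemma realizes $\mu_0$ as a limit of marginals of models with convex energy.

\begin{lemma}[Lifting]\label{lem:lift}
There is a universal constant $C_1$ with the following property. Suppose that
\[
\operatorname{Lip}(w)+C_1J/r\le b\,,\qquad C_1J/r^2\le\kappa/N\,.
\]
Then, for all large $d$, there is an $\F_0$ satisfying Assumptions~\ref{ass:cvx}--\ref{ass:grad} with parameters $\kappa$ and $b$, such that for $V=\frac12\norm\cdot^2$ the joint law under $\mu^{1:N}$ of the first coordinates of the particles converges to $\mu_0$ in total variation as $d\to\infty$.
\end{lemma}
\begin{proof}
Let $d=1+n$, and write a particle as $x=(z,u)\in\R\times\R^n$. Define its label and its matrix features by
\[
\xi(u):=\frac{\sqrt2\,u}{\sqrt{n+\norm u^2}}\,,\qquad h_k(x):=\Bigl(t_k(z)+\frac12\Bigr)\,\xi(u)\,\xi(u)^\top\,,\quad|k|\le K\,.
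\]
The map $\xi$ is bounded by $\sqrt2$ and is $\sqrt{2/n}$-Lipschitz. Let $g(t):=t+\psi(t)$. This function is convex, vanishes on $(-\infty,-1/4]$, and satisfies $0\le g'\le2$ and $g''\le C$. For a tuple $M=(M_k)_{|k|\le K}$ of symmetric $n\times n$ matrices, put
\[
\ell(M):=\min_{|s|\le1/4}J\sum_{|k|\le K}\Bigl[\tr g\bigl(M_k-(\tfrac12+s)I\bigr)+Ns\Bigr]\,.
\]

The function $A\mapsto\tr g(A)$ is convex, and its gradient $g'(A)$ is $C$-Lipschitz in the Frobenius norm. The expression being minimized is jointly convex in $(M,s)$, so $\ell$ is convex. As a minimum of functions with $CJ$-Lipschitz gradients, $\ell$ is also $CJ$-semiconcave. Hence $\nabla\ell$ exists and is $CJ$-Lipschitz. It agrees with the gradient at a minimizing $s$, so $\norm{\nabla_{M_k}\ell}_\op\le2J$. Mollifying $\ell$ gives a smooth convex function $\tilde\ell$ with the same derivative bounds and $|\tilde\ell-\ell|\le1/n$.

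Let $w_0:=J\sum_kg(t_k)$, which is $CJ/r$-Lipschitz. With $h=(h_k)_{|k|\le K}$, define
\[
\F_0(\nu):=\frac1N\,\tilde\ell\Bigl(N\int h\,\D\nu\Bigr)+\int(w-w_0)(z)\,\nu(\D x)\,.
\]
This functional is linearly convex. With the derivatives of $\tilde\ell$ evaluated at $N\int h\,\D\nu$,
\[
\delta\F_0(\nu,x)=\sum_k\langle\nabla_{M_k}\tilde\ell,h_k(x)\rangle+(w-w_0)(z)\,,\qquad
\delta^2\F_0(\nu,x,x')=N\,\nabla^2\tilde\ell\,[h(x),h(x')]\,.
\]
At most one $t_k'(z)$ is nonzero, so $|\partial_z\delta\F_0|\le\operatorname{Lip}(w)+CJ/r$. Also, $\norm{\nabla_u\delta\F_0}\le CJ(2K+1)/\sqrt n$, and $h$ is Lipschitz in the Frobenius norm with constant $C/r+C\sqrt{(2K+1)/n}$. For large $n$, we conclude that $\norm{\nabla\delta\F_0}\le\operatorname{Lip}(w)+C_1J/r$ and $\norm{\nabla_1\nabla_2\delta^2\F_0}_\op\le C_1NJ/r^2$, as required.

Let $\Gamma$ be the $N\times N$ Gram matrix of the labels $\xi(u^i)$, and let $Z_k:=\operatorname{diag}(t_k(z^i)+\frac12)_{i\in[N]}$. The nonzero eigenvalues of $\sum_ih_k(x^i)$ are those of $Z_k^{1/2}\Gamma Z_k^{1/2}$. Zero eigenvalues do not contribute to $\ell$, because $g(-\frac12-s)=0$ for $|s|\le1/4$. Thus $\ell(\sum_ih(x^i))$ is a bounded continuous function of $(z^{1:N},\Gamma)$ that does not depend on $n$. At $\Gamma=I$, it equals
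\[
\min_{|s|\le1/4}J\sum_{i,k}\bigl[g(t_k(z^i)-s)+s\bigr]=\Psi(z^{1:N})+\sum_iw_0(z^i)\,.
\]
For independent standard Gaussians $u^i$, we have $\Gamma\to I$ in probability as $n\to\infty$. Dominated convergence and Scheff\'e's lemma finish the proof.
\end{proof}

\begin{lemma}[Bottleneck]\label{lem:bottleneck}
Under the hypotheses of Lemma~\ref{lem:lift}, let $E:=N\log\E_\pi e^{-\Lambda(z,1/4)}$. If $E\ge2$, then
\[
C_N^\star\ge c\,\frac{E^2r^2}{NJ^2}\,e^{E/2}\,.
\]
\end{lemma}
\begin{proof}
Let $\omega(z):=J\sum_k\psi'(t_k(z))$ and $Q:=\sum_i\omega(z^i)$. Since $t_k(-z)=-t_{-k}(z)$, the function $Q$ is odd and $\mu_0$ is symmetric under $z^{1:N}\mapsto-z^{1:N}$. Convexity of $\psi$ gives $\Lambda(z,s)\ge-s\,\omega(z)$, and hence $\Psi\ge-|Q|/4$. Taking $s=1/4$ in the definition of $\Psi$ gives $\int e^{-\Psi}\,\D\pi^{\otimes N}\ge e^E$. Therefore
\[
\mu_0(|Q|\le2E)\le e^{E/2-E}=e^{-E/2}<\tfrac12\,.
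\]
Let $f$ be $Q/(2E)$ truncated to $[-1,1]$. Then $\var_{\mu_0}f\ge1/2$. Since $|\omega'|\le CJ/r$,
\[
\E_{\mu_0}\norm{\nabla f}^2\le\frac{CNJ^2}{r^2E^2}\,e^{-E/2}\,.
\]
Test the Poincar\'e inequality for $\mu^{1:N}$ with $f$, regarded as a function of the first coordinates, and let $d\to\infty$ in Lemma~\ref{lem:lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $\eps:=\kappa/N$. The choice $\F_0=0$ shows that $C_N^\star\ge1$. In cases (i) and (ii) below we show that $E\ge cD_N$. If $E<2$ the trivial bound then suffices, so we may apply Lemma~\ref{lem:bottleneck} freely.

\emph{No interaction.}
This is the usual double-well example; compare~\cite{FMS24}. Let $w_b(z):=-\log\cosh(bz/2)$, which is $(b/2)$-Lipschitz. For $w=w_b$, the measure $\pi$ is the equal mixture of $\mathcal N(\pm b/2,1)$, and
\begin{equation}\label{eq:tau}
\tau:=\pi(|z|\le b/4)\le\tfrac12e^{-b^2/32}\,.
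\end{equation}
For $b\ge4$, testing with $z$ truncated to $[-1,1]$ gives $\CP(\pi)\ge e^{b^2/32}$. Taking $\F_0(\nu)=\int w_b\,\D\nu$, we get $C_N^\star\ge ce^{cb^2}$ for all $N$ and $b$. This settles case (iii). In the other cases it remains to prove $C_N^\star\ge ce^{cD_N}$, since we can then take the geometric mean of the two bounds.

\emph{Case (i).}
Assume that $\eps\ge32C_1$. Take $w=0$, $r=b/\eps$, and $J=b^2/(C_1\eps)$, so that Lemma~\ref{lem:lift} applies. If $t=\pm1/2$, then $\psi(t-\frac14)-\psi(t)=-t/2$. For any $|t|\le1/2$, the two sides differ by at most $1/2$. Moreover, $\sum_kt_k(z)\ge z/r-1$ for $|z|\le Kr$. Hence
\[
-\Lambda(z,1/4)\ge\frac{Jz}{2r}-J\qquad\text{for }|z|\le Kr\,.
\]
Since $\pi$ is the standard Gaussian,
\[
\liminf_{K\to\infty}\frac EN\ge\frac{J^2}{8r^2}-J\ge\frac{3b^2}{32C_1^2}\,.
\]
For large $K$, we thus have $E\ge cNb^2\ge cD_N$, and $E^2r^2/(NJ^2)\ge cE$. Lemma~\ref{lem:bottleneck} gives
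\begin{equation}\label{eq:smallN}
C_N^\star\ge ce^{cNb^2}\qquad\text{for }N\le\kappa/(32C_1)\,.
\end{equation}

\emph{Case (ii).}
Take $K=0$, $w=w_b$, $r=b/2$, and $J=b^2\min\{1,\eps\}/(4C_1)$. Lemma~\ref{lem:lift} again applies. We have $\Lambda(z,1/4)=\mp J/4$ for $\pm z\ge b/4$, and $|\Lambda(z,1/4)|\le J/4$ everywhere. Therefore
\[
e^{E/N}\ge(1-\tau)\cosh(J/4)+\tau e^{-J/4}=\cosh(J/4)-\tau\sinh(J/4)\,.
\]
Since $\eps\ge e^{-b^2/64}$ and $b$ is large,~\eqref{eq:tau} gives $\tau\le\frac12\tanh(J/8)$. It follows that $e^{E/N}\ge\cosh^2(J/8)$, and so
\[
E\ge cN\min\{J,J^2\}\ge cD_N\,.
\]
Also, $E^2r^2/(NJ^2)\ge cEb^2\min\{1/J,1\}\ge cE$. Lemma~\ref{lem:bottleneck} gives $C_N^\star\ge ce^{cD_N}$.

\emph{Supremum over $N$.}
The upper bound follows from Theorem~\ref{thm:lsi} and $D_N\le\kappa b^2$. If $\kappa\ge32C_1$, the lower bound is~\eqref{eq:smallN} with $N=\lfloor\kappa/(32C_1)\rfloor$. Otherwise it follows from the example without interaction.
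\end{proof}

\end{document}
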